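\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\OB}{\mathcal{O}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title{On the genus of common stabilizations of open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two open books of genera $g$ and $g'$ in a closed oriented three-manifold, with homologous plane fields, can be made isotopic by Hopf plumbings that never raise the genus above $\max\{g,g',1\}$. For two planar open books, there is one further obstruction to a common planar stabilization, which we compute and show to be complete. This determines the least possible genus in the stable equivalence theorem of Giroux and Goodman. The argument rests on the theorems of Kirby and Markov and uses no contact geometry, so it also gives a topological proof of Harer's conjecture.
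\end{abstract}

\maketitle

Throughout this paper, $M$ denotes a closed, connected, oriented three-manifold. An \emph{open book} in $M$ is given by an oriented link, the \emph{binding}, and a fibration of its complement over the circle by the interiors of Seifert surfaces, the \emph{pages}. Its \emph{genus} is that of a page, and it is \emph{planar} if this genus is zero. By a theorem of Stallings \cite{St}, plumbing a positive or negative Hopf band along a proper arc in a page produces a page of a new open book in $M$. This operation, called \emph{$H^\pm$--plumbing}, has one of two effects:
\begin{itemize}
\item if the ends of the arc lie on the same binding component, that component splits in two and the genus is preserved;
\item otherwise, two binding components merge and the genus increases by one.
\end{itemize}
The result of finitely many such operations is a \emph{stabilization}.

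Harer \cite{Ha} conjectured that plumbings and their inverses connect all open books in $\Sph^3$. Giroux and Goodman \cite{GG} proved this and settled the question in every $M$. They consider the oriented plane field which is tangent to the pages away from the binding and makes a quarter turn near the binding to become positively transverse to it. Two plane fields are \emph{homologous} if they are homotopic outside a ball or, equivalently, if they define the same $\spinc$ structure. The theorem of \cite{GG} says that two open books have a common stabilization, up to isotopy, exactly when their plane fields are homologous.

The proof in \cite{GG} goes through Eliashberg's classification of overtwisted contact structures \cite{El1} and the Giroux correspondence \cite{Gi}, for which detailed proofs are now available \cite{BHH,LV}. It gives no control on the positive plumbings, hence none on the genus of the common stabilization. Since then, Piergallini and Zuddas \cite{PZ} have found a single additional move which relates open books with non-homologous plane fields, and Baader and Misev \cite{BM} have shown that the number of plumbings cannot be bounded in terms of the topology of the pages. To our knowledge, no bound on the genus was known. Our main result is that, outside the planar case, the genus need not grow at all:

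\begin{theorem}\label{t:main}
Two open books in $M$, of genera $g$ and $g'$, admit isotopic stabilizations of genus $\max\{g,g',1\}$ if and only if their plane fields are homologous.
\end{theorem}

Since plumbing never lowers the genus, it only remains to decide when two planar open books have a common planar stabilization. This requires two invariants.

First, $\pi_3\Sph^2=\Z$ acts transitively on the homotopy classes of plane fields homologous to a given field $\xi$. The stabilizer is $|\xi|\Z$, the group of values of the Euler class of $\xi$ on $H_2(M;\Z)$ \cite[Proposition 7]{GG}. So two homologous plane fields have a \emph{relative framing} $d(\xi,\xi')\in\Z/|\xi|\Z$, normalized to be $1$ for an $H^-$--plumbing.

Second, let $\OB$ be a planar open book with page $F$, and write its monodromy as a product $\prod T_{\gamma_i}^{\eps_i}$, where $T_\gamma$ is the right-handed Dehn twist along $\gamma$. The symmetric form
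\begin{equation}\label{e:variation}
(a,b)\longmapsto\sum\nolimits_i\eps_i\,(a\cdot\gamma_i)(b\cdot\gamma_i),\qquad a,b\in H_1(F,\partial F;\Z),
\end{equation}
is the homological variation of the monodromy, so it does not depend on the factorization. We denote by $\nu(\OB)$ the number of its negative eigenvalues.

\begin{theorem}\label{t:planar}
Two planar open books $\OB$ and $\OB'$ in $M$ admit isotopic planar stabilizations if and only if their plane fields $\xi$ and $\xi'$ are homologous and
$$d(\xi,\xi')\equiv\nu(\OB')-\nu(\OB)\pmod{|\xi|}.$$
\end{theorem}

In the three-sphere we identify open books with fibered links. We write $\lambda(K)\in\Z$ for the relative framing from the plane field of the unknot to that of $K$; this is the enhancement of the Milnor number studied by Neumann and Rudolph \cite{NR}. Harer's conjecture then takes the following sharp form:

\begin{corollary}\label{c:harer}
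A fibered link of genus $g\ge1$ in $\Sph^3$ can be obtained from the unknot by Hopf plumbings and deplumbings through fiber surfaces of genus at most $g$. For $g=0$, this is possible if and only if $\lambda=\nu$. In fact, $(\lambda-\nu)/2$ classifies planar fibered links up to planar stabilization, and its set of values is $\Z$.
\end{corollary}

A three-component planar fibered link $P$ with $\lambda-\nu=2$ is described in Example \ref{x:P}. Following \cite{NR}, define the Grothendieck group of planar fibered links by imposing $[K]=[K']+[K'']$ whenever the planar fibered link $K$ is a plumbing of $K'$ and $K''$. Without the planarity condition this group has rank two \cite{GG}.

\begin{corollary}\label{c:grothendieck}
The Grothendieck group of planar fibered links in $\Sph^3$ is free Abelian of rank three, with basis the two Hopf links and $P$.
\end{corollary}

Here is the plan of the proof. Surgery on a framed \emph{pure} braid in an open book of genus $g$ produces an open book of genus $g$. We extend this construction to all framed links equipped with a characteristic vector. To do so, we braid the link and replace each half twist that prevents it from being pure by two Dehn twists passing around a new hole in the page. The main point, Lemma \ref{l:key}, is that this substitute conjugates mapping classes just as the half twist does, up to plumbings and deplumbings that preserve the genus. The moves of Markov and Kirby then turn into such plumbings too. One integer is left over. It gives the obstruction of Theorem \ref{t:planar}, and in positive genus the chain relation kills it. Neither \cite{Gi} nor \cite{El1} is used; the problem of proving Harer's conjecture without them is recorded as open in \cite{BH,Kin}.

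Several ingredients come from earlier work. The relation between planar open books and surgery on pure braids is classical \cite{Ro}. Kirby's theorem was applied to open books by Harer \cite{Ha}, and Markov moves were related to Hopf plumbings, through branched covers, by Montesinos and Morton \cite{MM}. The first step of Lemma \ref{l:key} is a blow-up followed by a blow-down in the manner of Fenn and Rourke \cite{FR}, and is akin to Yamamoto's realization of certain Stallings twists \cite{Ya}. Section \ref{s:links} refines the $\spinc$ Kirby calculus of Deloup and Massuyeau \cite{DM} by means of handle slides that go back to Wall \cite{Wall}.

\section{Plumbing}\label{s:plumbing}

All diffeomorphisms preserve orientations. For a compact connected oriented surface $F$ with boundary, $\Mod(F)$ is the mapping class group relative to the boundary. Products are read from left to right, in the direction in which the pages turn. A pair $(F,\phi)$ with $\phi\in\Mod(F)$ defines an open book in a closed manifold $M(F,\phi)$. We regard $F$, shrunk by a collar, as a surface in the interior of the initial page.

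We will use the following standard description of plumbing (see \cite{St,Et}). Let $F'$ be obtained from $F$ by attaching a one-handle with cocore $\alpha$, let $\gamma\subset F'$ be a simple closed curve crossing $\alpha$ once, and let $\phi_1,\phi_2\in\Mod(F)$. Then there is a diffeomorphism
\begin{equation}\label{e:plumbing}
M(F',\phi_1T_\gamma^{\pm1}\phi_2)\longrightarrow M(F,\phi_1\phi_2),
\end{equation}
equal to the identity on $F$, which takes the first open book to an $H^\pm$--plumbing of the second. The plumbing takes place near the arc $\gamma\cap F$, in a page lying between $\phi_1$ and $\phi_2$. It preserves the genus exactly when $\alpha$ joins two distinct components of $\partial F'$.

\begin{definition}
Two open books of genus $g$ in $M$ are \emph{strictly equivalent} if they admit isotopic stabilizations of genus $g$. If $F_1$ and $F_2$ both contain a surface $F$, we say that $(F_1,\phi_1)$ and $(F_2,\phi_2)$ are \emph{strictly equivalent relative to $F$} if some diffeomorphism $M(F_1,\phi_1)\to M(F_2,\phi_2)$, equal to the identity on $F$, takes the first open book to one that is strictly equivalent to the second.
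\end{definition}

\begin{lemma}\label{l:diamond}
Strict equivalence is the equivalence relation generated by isotopies and genus-preserving plumbings.
\end{lemma}

\begin{proof}
Consider two genus-preserving plumbings of one open book. Move the two arcs into different pages, and slide the ends of each arc into a short interval of the binding, the two intervals being disjoint. This changes the plumbed open books only by isotopies. The two plumbings now have disjoint supports, and each still preserves the genus after the other has been done. Thus a deplumbing followed by a plumbing can be replaced by a plumbing followed by a deplumbing. Repeating this, we can reorder any sequence so that all plumbings come first.
\end{proof}

Since we want isotopic open books, and not just diffeomorphic ones, we have to keep track of diffeomorphisms. The following fact will do this for us.

\begin{lemma}\label{l:rigid}
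Two diffeomorphisms $M\to M'$ which agree outside a handlebody are isotopic. In particular, this holds if they agree on a compact oriented surface whose exterior is a handlebody.
\end{lemma}

\begin{proof}
A diffeomorphism of a handlebody that fixes the boundary can be isotoped, by irreducibility, to fix a complete system of meridian disks. It is then isotopic to the identity relative to the boundary by Cerf's theorem \cite{Ce}.
\end{proof}

Finally, recall the effect of plumbing on plane fields \cite[Section 4]{GG}, \cite{NR}. Plumbing with a fibered link $K\subset\Sph^3$ modifies the plane field only in a ball. So the homology class is unchanged, and the relative framing, which can be computed in $\Sph^3$, equals $\lambda(K)$. Moreover, $\lambda(H^+)=0$ and $\lambda(H^-)=1$.

\section{Decorated links}\label{s:links}

Let $L\subset\Sph^3$ be an oriented framed link. We denote by $f(K)$ the framing of a component $K$, by $Q$ the linking form on the free Abelian group $\Z^L$ generated by the components, and by $M_L$ the result of surgery. Let $W_L$ be the trace of the surgery with its orientation reversed. It is a cobordism from $M_L$ to $\Sph^3$. Closing Seifert surfaces with the cores of the handles identifies $H_2(W_L)$ with $\Z^L$, and the intersection form is $-Q$.

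A \emph{decoration} of $L$ is a linear form $c\colon\Z^L\to\Z$ such that $c(K)\equiv f(K)\pmod 2$ for each component. It is the Chern class of a unique $\spinc$ structure on $W_L$, whose restriction to $M_L$ we denote by $\mathfrak s(L,c)$. Two decorations have the same restriction if and only if they differ by $2Q(v,\cdot)$ for some $v\in\Z^L$ (see \cite{DM}).

By \emph{moves} on decorated links we mean the following operations and their inverses:
\begin{itemize}
\item isotopies;
\item handle slides and reversals of the orientation of a component, which change the basis of $\Z^L$ but not the form $c$;
\item blow-ups, which add a split unknot $E$ with $c(E)=f(E)=\pm1$.
\end{itemize}
Each move induces a diffeomorphism between the surgered manifolds, well defined up to isotopy, which respects the $\spinc$ structures. We use Kirby's theorem \cite{Ki} in the form given in \cite[Theorem 5.3.6]{GS}: if decorations are ignored, every diffeomorphism $M_L\to M_{L'}$ is induced, up to isotopy, by a sequence of moves.

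We write $\sqcup$ for split union. If $M_B=\Sph^3$, we identify $M_{L\sqcup B}$ with $M_L$. Any sequence of moves on $B$ can be carried out in a ball missing $L$, and it then induces the identity of $M_L$.

For $k\in\Z$, let $\Lambda_k$ denote any decorated Hopf link $a\cup z$ with
$$\lk(a,z)=1,\qquad f(a)=0,\qquad c(a)=2,\qquad c(z)-f(z)=2k.$$

\begin{lemma}\label{l:wall}
For any decorated link $(L,c)$ and any $v\in\Z^L$, there is a sequence of moves, inducing the identity of $M_L$, from $(L,c)\sqcup\Lambda_k$ to
$$\bigl(L,\,c-2Q(v,\cdot)\bigr)\sqcup\Lambda_{k'},\qquad k'=k+\tfrac12\bigl(c(v)-Q(v,v)\bigr).$$
Moreover, up to moves, $\Lambda_k$ depends only on $k$, the link $\Lambda_0$ is empty, and $\Lambda_j\sqcup\Lambda_k$ equals $\Lambda_{j+k}$.
\end{lemma}

\begin{proof}
Slide $z$ over components of $L$ until it represents $z+v$, keeping $a$ as a small meridian. This adds $Q(v,v)$ to $f(z)$ and $c(v)$ to $c(z)$. A slide over $a$ changes a crossing of $z$ with $L$ or with itself, so by such slides we can make $z$ a small split unknot again. A slide of $z$ over $a$ changes $f(z)$ and $c(z)$ by the same amount $\pm2$, which gives the value of $k'$. A component $K$ of $L$ ends up representing $K-Q(v,K)\,a$, which gives the new decoration.

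At each stage, cancelling $z$ against $a$ identifies the surgered manifold with $M_L$. Under these identifications, each slide is supported in a neighborhood of the union of $z$, an arc and at most one surgery solid torus. This is a handlebody of genus two, so the slide induces the identity by Lemma \ref{l:rigid}.

Now take for $L$ an unknot with $f=c=1$ and for $v$ its generator. No self-crossing of $z$ has to be changed, so $f(z)$ increases by one while $k'=k$, and the unknot can be reversed and blown down. Hence the value of $f(z)$ is immaterial. If $f(z)=c(z)=1$, subtracting $z$ from $a$ splits $\Lambda_0$ into two unknots with $f=\pm1$ and $c=1$, which can be removed. Finally, taking for $L$ a copy of $\Lambda_j$ and for $v$ its component $a$ turns $\Lambda_j\sqcup\Lambda_k$ into $\Lambda_{j-1}\sqcup\Lambda_{k+1}$.
\end{proof}

\begin{proposition}\label{p:kirby}
Let $h\colon M_L\to M_{L'}$ be a diffeomorphism taking $\mathfrak s(L,c)$ to $\mathfrak s(L',c')$. Then, for some integer $k$, it is induced by a sequence of moves from $(L,c)\sqcup\Lambda_k$ to $(L',c')$. One may replace $k$ by $k+c(v)/2$ for any $v\in\ker Q$.
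\end{proposition}

\begin{proof}
Apply Kirby's theorem, doing all blow-ups first and all blow-downs last. After blowing up both decorated links, we may then assume that $h$ is induced by isotopies, slides and reversals. These carry $c'$ back to a decoration of $L$ with the same restriction as $c$, so of the form $c-2Q(v,\cdot)$. Apply Lemma \ref{l:wall}, with $k$ chosen so that $k'=0$. The last assertion is the case $v\in\ker Q$ of the same lemma.
\end{proof}

When $M_L=\Sph^3$, we define the \emph{index} by
$$\ind(L,c)=\tfrac18\bigl(Q^{-1}(c,c)-\sign Q\bigr).$$
It is invariant under moves and additive under split union, and $\ind\Lambda_k=k$. So, by Proposition \ref{p:kirby}, \emph{a decorated link of index $k$ with $M_L=\Sph^3$ is related by moves to $\Lambda_k$.}

\section{Half twists}\label{s:half}

Consider a disk with holes, each hole being joined to the outer boundary by an arc, its \emph{slit}. The slits are disjoint, so they order the holes cyclically. We picture consecutive holes in a row, with their slits running to the \emph{front}. For a set $X$ of holes, $T_X$ is the twist along the curve which crosses each slit of $X$ once and misses the other slits. Unions are written by juxtaposition, and we set
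$$A_{X,Y}=T_{XY}T_X^{-1}T_Y^{-1}$$
when $X$ and $Y$ lie in disjoint intervals of the cyclic order. A \emph{new hole} can be created between any two slits by attaching a one-handle to the outer boundary. Its slit is the cocore of the handle, and the twists $T_X$ keep their meaning.

Let $y$ be the successor of a hole $x$, and let $s$ be the right-handed half twist which exchanges them, moving them by translations, so that $s^2=A_{x,y}$. We choose the direction of the cyclic order so that the hole going from $x$ to $y$ passes in front. If $X,Y,Z$ lie in three disjoint intervals, in this cyclic order, the lantern relation (see \cite{FM}) then reads
\begin{equation}\label{e:lantern}
T_{XY}T_{XZ}T_{YZ}=T_XT_YT_ZT_{XYZ},\quad\text{that is,}\quad A_{X,YZ}=A_{X,Y}A_{X,Z}.
\end{equation}
Put $\sigma=sT_x^{-1}$. Conjugation by $\sigma$ exchanges $T_x$ and $T_y$ and, for any third hole $r$,
\begin{equation}\label{e:artin}
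\sigma A_{x,r}\sigma^{-1}=A_{y,r},\qquad \sigma A_{y,r}\sigma^{-1}=A_{y,r}^{-1}A_{x,r}A_{y,r}.
\end{equation}

\begin{definition}
Create a new hole $u$ between $x$ and $y$. The \emph{resolution} of $\sigma$ is
$$\wt\sigma=T_{xu}^{-1}\,T_{uy},$$
and the resolution of $\sigma^{-1}$ is $\wt\sigma^{-1}$.
\end{definition}

Let $D$ be a disk with two holes $x,y$, and let $S$ be the boundary connected sum of $D$ with any compact connected oriented surface $S_0$. The sum is taken along an arc lying after the slit of $y$ and before that of $x$. Let $\wt S$ be $S$ with the new hole $u$.

\begin{lemma}\label{l:key}
For all $p,q,q'\in\Mod(S)$, the open books
$$\bigl(\wt S,\ q\,\wt\sigma\,p\,q'\bigr)\quad\text{and}\quad\bigl(\wt S,\ q\,(\sigma p\sigma^{-1})\,\wt\sigma\,q'\bigr)$$
are strictly equivalent relative to $S$. The same holds with $\sigma^{-1},\wt\sigma^{-1}$ in place of $\sigma,\wt\sigma$.
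\end{lemma}

\begin{proof}
For mapping classes $w,w'$ of surfaces obtained from $S$ by creating holes, write $w\approx w'$ if $qwq'$ and $qw'q'$ define strictly equivalent open books relative to $S$ for all $q,q'\in\Mod(S)$. This relation is preserved by multiplication on either side by $\Mod(S)$. Therefore
$$G=\{p\in\Mod(S)\mid \wt\sigma p\approx(\sigma p\sigma^{-1})\wt\sigma\}$$
is a subgroup. It contains $\Mod(S_0)$, which commutes with $\sigma$ and $\wt\sigma$. We must show that $G=\Mod(S)$.

Let $R\subset S_0$ be a regular neighborhood of the union of the arc $D\cap S_0$ and a simple loop based on it. Then $D\cup R$ is a disk with three holes $x,y,r$, in this cyclic order. Here $r$ stands for the inner boundary of the annulus $R$, which need not be a boundary component of $S$.

\emph{Step 1: $A_{x,r}$ and $A_{y,r}$ belong to $G$.} Create a hole $e$ on the boundary of $S$, either just after $y$ or just before $x$, and let $Z$ be $\{e\}$ or $\{e,r\}$. In all cases $x,u,y,Z$ are in cyclic order. The lantern relations for $(u,y,Z)$ and $(u,Z,x)$ give
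$$T_{uyZ}^{-1}T_{uy}=T_uT_yT_Z\,T_{yZ}^{-1}T_{uZ}^{-1},\qquad
T_{xu}^{-1}T_{uZ}^{-1}=(T_uT_xT_Z)^{-1}\,T_{xZ}T_{xuZ}^{-1}.$$
Since $T_{xu}$ commutes with $T_{yZ}$, it follows that
\begin{equation}\label{e:two}
T_{xu}^{-1}\;T_{uyZ}^{-1}\;T_{uy}=A_{y,Z}^{-1}A_{x,Z}\;T_{xuZ}^{-1}.
\end{equation}
On the left, the slit of $e$ meets only the curve of $T_{uyZ}$, and meets it once. On the right, the slit of $u$ meets only the curve of $T_{xuZ}$, and meets it once. Both slits lie outside $S$ and join distinct boundary components. Deplumbing each side by \eqref{e:plumbing}, we get
$$\wt\sigma\approx A_{y,Z}^{-1}A_{x,Z}.$$
In particular, $\wt\sigma\approx\omega$, where $\omega=A_{y,e}^{-1}A_{x,e}$.

If the cyclic order is $x,y,e,r$, then \eqref{e:lantern} gives
$$\wt\sigma\approx A_{y,er}^{-1}A_{x,er}=A_{y,r}^{-1}\,\omega\,A_{x,r}\approx A_{y,r}^{-1}\,\wt\sigma\,A_{x,r}.$$
By \eqref{e:artin}, this says that $A_{x,r}\in G$.

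If the cyclic order is $x,y,r,e$, the lantern relation for $(e,y,r)$ gives $A_{e,r}A_{y,er}=A_{y,e}A_{e,r}A_{y,r}$, and likewise with $x$ in place of $y$. Hence
$$A_{y,er}^{-1}A_{x,er}=A_{y,r}^{-1}A_{e,r}^{-1}\,\omega\,A_{e,r}A_{x,r}
=A_{y,r}^{-1}A_{x,r}A_{y,r}\,\omega\,A_{y,r}^{-1},$$
where the second equality holds because $A_{r,exy}=A_{e,r}A_{x,r}A_{y,r}$ commutes with $\omega$. Thus $\wt\sigma A_{y,r}\approx A_{y,r}^{-1}A_{x,r}A_{y,r}\,\wt\sigma$, and $A_{y,r}\in G$ by \eqref{e:artin}.

\emph{Step 2: $T_x$ and $T_y$ belong to $G$.} Create an actual hole $r$ just after $y$. Plumbing, applying Step 1 to the enlarged surface and deplumbing, we obtain
$$\wt\sigma\approx\wt\sigma\,T_{xr}^{-1}
=T_r^{-1}\,\wt\sigma\,A_{x,r}^{-1}T_x^{-1}
\approx T_r^{-1}A_{y,r}^{-1}\,\wt\sigma\,T_x^{-1}
=T_{yr}^{-1}T_y\,\wt\sigma\,T_x^{-1}\approx T_y\,\wt\sigma\,T_x^{-1}.$$
Since $T_x$ and $T_y$ are central, both belong to $G$.

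\emph{Step 3: $A_{x,y}$ belongs to $G$.} Let $T$ be the twist along the boundary component of $S$ on which the slits end. It commutes with $\sigma$ and with $\Mod(S)$. So $q\wt\sigma Tq'$ and $qT\wt\sigma q'$ are conjugate by $T$, which is supported in a collar, and therefore $T\in G$. If we choose for $R$ a collar of the corresponding boundary component of $S_0$, then
$$T=T_{xyr}=T_xT_yT_r\,A_{x,y}A_{x,r}A_{y,r}.$$
All factors other than $A_{x,y}$ are known to lie in $G$, so $A_{x,y}$ does too.

Thus $G$ contains the image of $\Mod(D\cup R)$ for every $R$. By the Birman exact sequence \cite{FM}, $\Mod(S)$ is generated by $\Mod(S_0)$, by $\Mod(D)$ and by the pushes of $x$ and of $y$ along simple loops generating $\pi_1S_0$. Each of these pushes is supported in some $D\cup R$, so $G=\Mod(S)$. Finally, every step above remains valid when all words are inverted, which proves the assertion about $\sigma^{-1}$.
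\end{proof}

\section{Closed braids}\label{s:braids}

Fix $g\ge0$. Let $\Sigma$ be the boundary connected sum of $g$ one-holed tori, with standard curves $a_i,b_i$, and let $\psi=\prod T_{a_i}T_{b_i}$. The pair $(\Sigma,\psi)$ defines an open book $\OB_g$ in $\Sph^3$, obtained from the unknot by $2g$ positive plumbings. We denote its plane field by $\xi_g$.

A \emph{closed braid} is an oriented link which avoids the binding of $\OB_g$ and is positively transverse to the pages. It is \emph{pure} if each component has one strand, that is, meets each page once. If $L$ is a framed pure braid, the fibration of its exterior extends to an open book $\OB_L$ of genus $g$ in $M_L$, in which the cores of the surgery tori are additional binding components. The open books $\OB_L$ are exactly the pairs $(F,\phi)$ where $F$ is $\Sigma$ with holes and $\phi$ becomes $\psi$ when the holes are filled. A right-handed twist around a hole adds $1$ to the framing.

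\begin{lemma}\label{l:pure}
Every open book of genus $g$ in $M$ has a stabilization of genus $g$ which is diffeomorphic to some $\OB_L$.
\end{lemma}

\begin{proof}
View the page as $\Sigma$ with holes, and let $\bar\phi\in\Mod(\Sigma)$ be obtained from the monodromy by filling them. Given a simple closed curve $\gamma$ in $\Sigma$, create a new hole and drag $\gamma$ across it along an arc. The new curve crosses the new slit once. So it defines genus-preserving plumbings, which multiply $\bar\phi$ by $T_\gamma^{\pm1}$. Since Dehn twists generate $\Mod(\Sigma)$, we can reach $\psi$.
\end{proof}

A braided knot $K$ is transverse to $\xi_g$. Let $\slk(K)$ be its linking number with its push-off along a nowhere zero section of $\xi_g$. This number is invariant under braid isotopy and equals $-1$ for a small meridian of the binding. It is always odd, because the frame formed by the tangent vector and this normal framing extends to a trivialization of $T\Sph^3$. If $K$ is obtained by inserting $\sigma^{\eta}$, $\eta=\pm1$, between strands of two distinct components $K_1$ and $K_2$, a count of crossings gives
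\begin{equation}\label{e:sum}
\begin{aligned}
\slk(K)&=\slk(K_1)+\slk(K_2)+2\lk(K_1,K_2)+\eta,\\
f(K)&=f(K_1)+f(K_2)+2\lk(K_1,K_2).
\end{aligned}
\end{equation}
The factor $T_x^{-1}$ was included in $\sigma$ to make the second formula hold.

\begin{lemma}\label{l:field}
Give a framed pure braid $L$ its \emph{natural decoration} $c(K)=f(K)-\slk(K)-1$. Then the plane field $\xi$ of $\OB_L$ defines the $\spinc$ structure $\mathfrak s(L,c)$; in particular, $c(\ker Q)=|\xi|\Z$. If $M_L=\Sph^3$ and $Q$ has $b^-(Q)$ negative eigenvalues, then
\begin{equation}\label{e:lambda}
\lambda(\OB_L)=2\ind(L,c)+b^-(Q).
\end{equation}
\end{lemma}

\begin{proof}
The cobordism $W_L$ is the one that caps off binding components, as in \cite{El2,Ba}. Use the framing to identify a neighborhood of each component $K$ with $\{|z|=1,\ |w|\le2\}\subset\C^2$, the pages being the levels of $\arg z$. Then $W_L$ is the union of the product of the exterior of $L$ with $[\frac12,1]$ and, for each $K$, of the domain
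$$\{|z|\le1,\ |w|\le2\}\setminus\{|z|<\tfrac12,\ |w|>1\},$$
with its corner $\{|z|=\frac12,\ |w|=1\}$ rounded. The complex structure of these domains extends over the product as an almost complex structure $J$ whose complex tangencies on each level are $\xi_g$. Along $M_L$, the complex tangencies make a quarter turn from the $w$--lines, which are tangent to the pages, to the $z$--lines, which are normal to the new binding. So they form the plane field $\xi$.

Along $\Sph^3$, trivialize $TW_L$ by the outward normal and a section of $\xi_g$. Relative to this trivialization, $c_1(J)$ takes the value $1+\slk(K)-f(K)$ on the disk $\{w=0\}$ bounded by $K$. The class of $K$ in $H_2(W_L)$ is a Seifert surface minus this disk. Hence $c_1(J)=c$, which proves the first assertion since $H_2(M_L)=\ker Q$.

For a plane field on $\Sph^3$, let $\Theta$ be the value of $c_1^2-2\chi-3\sign$ on any almost complex four-manifold that it bounds. This is well defined, and a generator of $\pi_3\Sph^2$ changes it by $\pm4$ \cite[Section 4]{Go}. If $M_L=\Sph^3$ and $L$ has $n$ components, gluing $W_L$ to such a manifold bounded by $\xi$ gives
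$$\Theta(\xi)-\Theta(\xi_g)=Q^{-1}(c,c)+2n-3\sign Q=4\bigl(2\ind(L,c)+b^-(Q)\bigr).$$
As $\lambda(\OB_g)=0$, this is \eqref{e:lambda} up to a universal sign. The sign is fixed by the negative Hopf link, for which $g=0$ and $L$ is an unknot with framing $-1$.
\end{proof}

\begin{example}\label{x:P}
Let $g=0$. Then $\slk=-1$ for each component of a pure braid, so $c(K)=f(K)$. Also, $Q$ is the matrix of the form \eqref{e:variation} in the basis of slits, so $b^-(Q)=\nu(\OB_L)$.

Take two holes and the monodromy $T_x^{-1}T_y^{3}T_{xy}^{2}$. Then
$$Q=\begin{pmatrix}1&2\\2&5\end{pmatrix},\qquad c=(1,5),\qquad Q^{-1}(c,c)=10.$$
The manifold $M_L$ is a homology sphere, Seifert fibered over $\Sph^2$ with two exceptional fibers, so it is $\Sph^3$. The index is $1$. The binding is therefore a planar fibered link $P$ with $\nu=0$ and $\lambda=2$. This link is among those listed in \cite{EO,Rog}. The inverse monodromy gives a pure braid of index $-1$.
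\end{example}

\begin{example}\label{x:chain}
Let $g\ge1$, let $a=a_1$ and $b=b_1$, and let $\gamma$ be parallel to the boundary of the first one-holed torus. The chain relation says that $(T_aT_b)^6T_\gamma^{-1}=1$. Perform on $\OB_g$ the thirteen plumbings which, as in Lemma \ref{l:pure}, correspond to the letters of this word. We obtain an open book $\OB_B$ in $\Sph^3$, where $B$ is a pure braid with thirteen strands. Exactly one plumbing is negative, so $\lambda(\OB_B)=1$. We claim that $B$ has index $-1$.

The $2g+13$ twists of $\OB_B$ define an achiral Lefschetz fibration on the four-ball. Gluing $W_B$ to it fills the holes in the fibers. After cancelling the handles of the other tori, we get the fibration with fiber a one-holed torus and monodromy word $(T_aT_b)^7T_\gamma^{-1}$. The word $(T_aT_b)^7$ describes the Milnor fiber of $z_1^2+z_2^3+z_3^7$, whose intersection form is unimodular with two positive and ten negative eigenvalues (see \cite{GS}). The last handle is attached along a curve which bounds in the page, with framing $+1$ relative to the page, so it adds a summand $\langle+1\rangle$. Thus $-Q$ has three positive eigenvalues, and \eqref{e:lambda} reads $1=2\ind B+3$.
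\end{example}

We now turn to the theorems of Alexander and Markov. We need the first in a relative form.

\begin{lemma}\label{l:alexander}
Let $N$ be a thin tubular neighborhood of a closed braid, possibly empty. Let $J$ be an oriented link which either misses $N$ or meets it in one short arc positively transverse to the pages. Then $J$ is isotopic to a closed braid by an isotopy fixing $N$.
\end{lemma}

\begin{proof}
Let $F$ be the part outside $N$ of a page that misses the short arc. Push $J$ off $F$, across the binding, by finger moves along paths in $F$. Then $J\setminus N$ lies in a product $F\times I$, where we may take the interval of angles $I$ to be short. Cut $F$ into a disk along arcs $\alpha_i$, and make $J$ positively transverse to the pages near its finitely many intersections with the disks $\alpha_i\times I$. The remaining part of $J$ lies in a convex Euclidean wedge whose edge is an arc of the binding. There Alexander's procedure applies \cite[Section 2.1]{Bi}: it replaces each negative edge of a polygonal approximation by a sawtooth passing just beyond the axis, and moves nothing else.
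\end{proof}

Take an arc in a page which joins a closed braid $L$ to the binding and is otherwise disjoint from $L$. The \emph{Markov move} of sign $\eta$ along this arc adds a small $0$--framed meridian of the binding at its end, and joins this meridian to $L$ by a half twist $\sigma^\eta$ along the arc. It is realized by an isotopy of framed links supported near the arc. By the theorem of Skora \cite{Sk} and Sundheim \cite{Su}, two closed braids in an open book which are isotopic as oriented links are related by braid isotopies, Markov moves and their inverses. We need to prescribe the resulting diffeomorphism as well.

\begin{lemma}\label{l:markov}
Let $h$ be a diffeomorphism of $\Sph^3$ taking a closed braid $L$ to a closed braid $L'$, with their orientations. Then Markov moves on $L$ and on $L'$ lead to braid isotopic closed braids, in such a way that the resulting diffeomorphism $(\Sph^3,L)\to(\Sph^3,L')$ is isotopic to $h$ as a map of pairs.
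\end{lemma}

\begin{proof}
We first enlarge $L$ to a link with no symmetry. Add two split Hopf links, call the components obtained so far $K_1,\dots,K_m$, and let $n$ exceed all the numbers $|\lk(K_i,K_j)|$. By a theorem of Myers \cite{My} and Thurston's hyperbolization theorem, every free homotopy class in a link exterior contains a knot with hyperbolic complement. Add such a knot $K_0$ with $\lk(K_0,K_i)=n+i$, and call the whole link $L\cup J$.

A diffeomorphism preserving the oriented link $L\cup J$ preserves each component, in view of the linking numbers. By Mostow--Prasad rigidity and Waldhausen's theorem \cite{Wa}, it is isotopic as a map of pairs to a periodic diffeomorphism. Suppose that the latter is not the identity, so that some power has prime order $p$. If this power acts freely, the image of each component generates the first homology group $\Z/p\Z$ of the quotient. As the linking form is nondegenerate, all linking numbers in $L\cup J$ are then prime to $p$, whereas some vanish. If it does not act freely, its fixed set is a circle and the quotient is a homology sphere. Every component is equal to this circle or disjoint from it, and two components disjoint from it have linking number divisible by $p$. This fails for one of the two Hopf links. So every diffeomorphism preserving the oriented link $L\cup J$ is isotopic to the identity as a map of pairs.

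By Lemma \ref{l:alexander}, after isotoping $J$ and $h$ relative to $L$, we may assume that $L\cup J$ and $L'\cup h(J)$ are closed braids. They are isotopic links by \cite{Ce}. The theorem of Skora and Sundheim gives a sequence of braid isotopies, Markov moves and inverse moves between them, and by the above this sequence induces $h$. Now forget $J$. Two Markov moves on one braid can be given disjoint supports, and they then commute. So, as in Lemma \ref{l:diamond}, we can put all inverse moves at the end.
\end{proof}

\section{Resolution}\label{s:resolution}

The genus $g$ is still fixed. The purpose of this section is to prove the following:

\begin{proposition}\label{p:phi}
To each decorated link $(L,c)$ one can assign a strict equivalence class $\Phi(L,c)$ of open books of genus $g$ in $M_L$, with the following properties:
\begin{itemize}
\item if $L$ is a pure braid with its natural decoration, then $\OB_L\in\Phi(L,c)$;
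\item the diffeomorphism induced by a move from $(L,c)$ to $(L',c')$ takes $\Phi(L,c)$ to $\Phi(L',c')$.
\end{itemize}
\end{proposition}

Until the end of the proof, the components of all links are ordered. A \emph{signed braid} is a framed closed braid $L$ in which each component $K$, with $k$ strands say, carries a sequence $\eps=(\eps_1,\dots,\eps_{k-1})$ of signs. If $m(K)$ of these signs are negative, we set
\begin{equation}\label{e:decoration}
c(K)=f(K)-\slk(K)-1-2m(K).
\end{equation}

Let $F$ be $\Sigma$ with a row of holes along its boundary, one for each strand of $L$. Divide the row into consecutive \emph{blocks}, one for each component, in the given order. To a block with $k$ holes and signs $\eps$ we attach the product $\sigma_1^{\eps_1}\cdots\sigma_{k-1}^{\eps_{k-1}}$, where $\sigma_i$ exchanges its holes number $i$ and $i+1$. This product permutes the block cyclically. Let $\delta_j$ be the product attached to the $j$th block, and let $\delta=\prod\delta_j$.

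A \emph{chart} is an identification of $F$ with the part of a page outside a tubular neighborhood of $L$, such that each block corresponds to its component and the monodromy $\beta$ permutes the holes as $\delta$ does. Here $\beta$ is the identity on the outer boundary, and the framing is used to make it carry holes to holes by translations. Thus $\beta\delta^{-1}\in\Mod(F)$.

The exterior of $F$ in $M_L$ is a handlebody. Indeed, take arcs with ends on the outer boundary which cut $F$ into disks and collars of the holes. The product disks over these arcs cut the exterior into balls and the surgery solid tori. Hence Lemma \ref{l:rigid} applies to $F\subset M_L$.

A \emph{word} for $\beta$ is a factorization $w$ of $\beta$ into elements of $\Mod(F)$ and the letters $\sigma_i^{\eps_i}$ of $\delta$, in which each letter occurs once and the letters of each block occur in their order. Let $\wt F$ be $F$ with a new hole between any two consecutive holes of a block, and let $\wt w\in\Mod(\wt F)$ be obtained by replacing each letter by its resolution. We call the open book $(\wt F,\wt w)$, which has genus $g$, a \emph{resolution} of the signed braid.

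\begin{lemma}\label{l:cut}
There is a diffeomorphism $M(\wt F,\wt w)\to M_L$ which is the identity on the initial copy of $F$ and on the copies of $F$ lying between consecutive factors of $w$.
\end{lemma}

\begin{proof}
Each letter of $w$ occupies a box, the product of a disk containing two holes $x,y$ with an interval of time. The manifold $M(\wt F,\wt w)$ is the result of surgery on a pure braid. This braid is obtained from $L$ by removing the half twist from each box and adding a strand $U$, corresponding to $u$. Consider a letter $\sigma$; the case of $\sigma^{-1}$ follows by reversing time. We have
$$\wt\sigma=T_x^{-1}T_y\,A_{x,u}^{-1}A_{u,y}.$$
So $U$ is a $0$--framed unknot, and the factor $T_x^{-1}T_y$ does not affect the sum of the framings of the components $K_1$ and $K_2$ through $x$ and $y$. These components are distinct.

Pull the part of $U$ outside the box across the binding, along the disk swept out by its slit. Then $U$ passes in front of $x$, returns behind $x$, passes in front of $y$, returns behind $y$, and is closed by an arc at the front of the box. Its projection to the page is a figure eight, in which the branch going from behind $x$ to the front of $y$ is the earlier one. Hence $U$ bounds a disk made of two small horizontal disks around $x$ and $y$, joined by a ribbon with a half twist. The normal to this disk which points to the past at $x$ points to the front at the middle of the ribbon, and to the future at $y$.

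Slide $K_1$ over $K_2$, using the band normal to the disk along the core of the ribbon. Then $U$ becomes a $0$--framed meridian of $K_2$, and both can be erased. What remains in the box is a half twist in which the strand from $x$ to $y$ passes in front, and the framing is the one in \eqref{e:sum}. So the letter $\sigma$ has been restored.

We treat the boxes one after another. At each step the two strands belong to distinct components, because the letters of $\delta$ join the holes of each block along a path. All modifications take place in the boxes, near the new slits or near the braid, and hence away from the stated copies of $F$.
\end{proof}

By Lemma \ref{l:rigid}, this diffeomorphism is determined up to isotopy by its restriction to any one of these copies of $F$. From now on, we regard resolutions as open books in $M_L$.

\begin{lemma}\label{l:chart}
All resolutions of a signed braid are strictly equivalent.
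\end{lemma}

\begin{proof}
First fix the chart. Apply Lemma \ref{l:key} with $S$ equal to $\wt F$ cut along the slit of one new hole. It allows us to move a factor in $\Mod(F)$ past the corresponding resolved letter, by the same rule as for the letter itself. Letters from distinct blocks commute, and so do their resolutions. Thus every resolution is strictly equivalent, relative to $F$, to that of the word $(\beta\delta^{-1})\,\delta$. By Lemma \ref{l:rigid}, this is a strict equivalence in $M_L$.

A change of chart replaces $\beta$ by $\tau^{-1}\beta\tau$, where the permutation induced by $\tau$ preserves each block and commutes with that of $\delta$. So $\tau$ is a product of elements of $\Mod(F)$ and of the $\delta_j$, and we may assume that it is a single such factor. Then $\beta$ has a word beginning with $\tau$, and moving $\tau$ to the end gives a word for $\tau^{-1}\beta\tau$. The two resolutions are the same open book read from two different pages. By Lemma \ref{l:cut}, they are placed in $M_L$ in the same way.
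\end{proof}

A braid isotopy extends to an ambient isotopy preserving each page, so it carries resolutions to resolutions. Arbitrary isotopies are dealt with next.

\begin{lemma}\label{l:isotopy}
Every decorated link is isotopic to a signed braid with the decoration \eqref{e:decoration}. If a diffeomorphism of $\Sph^3$ takes one signed braid to another as ordered decorated links, then it takes resolutions of the first to open books strictly equivalent to resolutions of the second.
\end{lemma}

\begin{proof}
Perform a Markov move of sign $\eta$ on a component with signs $\eps$, and give the new component either of the sequences $\eps\eta$ and $\eta\eps$. By \eqref{e:sum}, the decoration is unchanged. We claim that the class of the resolution is unchanged too.

For $\eps\eta$, choose a chart in which the arc of the move is the slit of the last hole $x$ of the block, and let $w$ be a word. The new braid has a new hole $y$ after $x$ and the word $w\sigma^\eta$. Its resolution has monodromy $\wt w\,(T_{xu}^{-1}T_{uy})^\eta$, where $\wt w$ is supported away from the slits of $u$ and $y$. By \eqref{e:plumbing}, it results from $\wt w$ by two genus-preserving plumbings, the first creating $u$ and the second creating $y$. The diffeomorphisms given by these plumbings and by the Markov move are all the identity on $F$, so Lemma \ref{l:rigid} proves the claim. For $\eta\eps$, argue in the same way with the first hole of the block and the word $\sigma^\eta w$.

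Next, let $\eps$ and $\eps'$ be two sequences for the same component, with equally many negative signs. Choose Markov moves on this component with disjoint supports, one for each term of $\eps$ and of the same sign. Starting from $\eps$ and performing them in a suitable order, we can append $\eps'$ on the right. Starting from $\eps'$ and performing them in another order, we can append $\eps$ on the left. Both procedures give the same braid with the same sequence $\eps\eps'$. So, for a given framed braid, the class of the resolution depends only on the decoration. The second assertion now follows from Lemma \ref{l:markov}.

For the first assertion, braid the link by Lemma \ref{l:alexander}. As the signs vary, \eqref{e:decoration} takes all values of the right parity in an interval. A positive Markov move extends this interval downward by $2$, and a negative one extends it upward by $2$. So any decoration can be reached.
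\end{proof}

\begin{proof}[Proof of Proposition \ref{p:phi}]
Define $\Phi(L,c)$ as the class of a resolution of any signed braid isotopic to $(L,c)$. By Lemmas \ref{l:chart} and \ref{l:isotopy}, this is well defined for ordered links and invariant under isotopy. The resolution of a pure braid $L$ is $\OB_L$. It remains to treat the other moves and the order.

\emph{Blow-ups.} Represent the new component by a small meridian of the binding. It has $\slk=-1$, so $c=f=\pm1$ as required. It adds a hole $e$, at any desired place between the blocks, and multiplies the monodromy by $T_e^{\pm1}$. This is a genus-preserving plumbing, and the identifications agree on $F$.

\emph{Slides over an unknotted component $E$ with $c(E)=f(E)$.} A handle subtraction is the inverse of an addition, so suppose that $L'$ is obtained by adding $E$ to a component $K$. Isotope $L$ so that $E$ is a meridian of the binding, and let $E'$ be its framed parallel copy. Shrink the band, dragging $K$ along, until the band sum amounts to inserting $\sigma$ between $E'$ and a short arc of $K$ parallel to it. Braid the rest of $L$ by Lemma \ref{l:alexander}, and realize the decoration by means of Markov moves away from the band. The component $E$ keeps a single strand, since $c(E)=f(E)$. If $K$ has signs $\eps$, give the sum the signs $\eps$ followed by $+$. By \eqref{e:sum}, its decoration is $c(K)+c(E)$, as it should be.

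Let $x,y,e$ be the holes corresponding to the short arc of $K$, to $E'$ and to $E$, in a page just after the band. Let $\alpha$ be the arc from $y$ to $e$ cut out by the annulus between $E'$ and $E$. The half twist is performed along an arc from $x$ to $y$ which is disjoint from $\alpha$. So we can choose a chart $F'$ for $L'$ in which $x,y$ are the last two holes of their block, this half twist is the standard one, and $\alpha$ runs behind the row. Cutting $F'$ along $\alpha$ merges $y$ with $e$ and gives a chart $F$ for $L$. If $w$ is a word for $L$ in this chart, then $w\sigma$ is a word for $L'$, with resolution
$$\wt w\;T_{xu}^{-1}\,T_{uy}.$$
The arc $\alpha$ joins distinct boundary components, crosses the curve of $T_{uy}$ once and misses the supports of the other factors. So $T_{uy}$ can be deplumbed. After that, $T_{xu}^{-1}$ can be deplumbed along the slit of $u$, leaving $\wt w$. The deplumbings and the slide are all the identity on $F$, and we conclude by Lemma \ref{l:rigid}.

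\emph{Arbitrary slides.} We use the reduction of Fenn and Rourke \cite{FR}. Let $L'$ be obtained by sliding $K_1$ over $K_2$. A blow-up, followed by slides over the new unknot, inserts a full twist of either sign in the strands crossing a small disk. These moves have already been treated. With disks that meet $K_2$ twice, we can change crossings and make $K_2$ unknotted. With disks that meet it once, we can change the even number $c(K_2)-f(K_2)$ by $\pm2$, and so make it zero. Choose all disks away from the band, and apply the same operations to $L'$, carrying the parallel copy of $K_2$ along with $K_2$. The two resulting decorated links differ by a slide over the new $K_2$, which is of the kind treated above. The square of diffeomorphisms commutes, because both links are modified by the same diffeomorphism from $\Sph^3$ to the surgery on the new unknots, and this diffeomorphism carries one slide to the other.

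\emph{Reversals and order.} Given a component $K$, blow up a small unknot $E$ near it, with $f=c=1$ and at any place in the order. Perform the three slides
$$(K,E)\longmapsto(K,E-K)\longmapsto(E,E-K)\longmapsto(E,-K)$$
inside a tubular neighborhood of $K$. The first makes the second component a reversed parallel of $K$. The second, along a band in the annulus between the two, makes the first component a $1$--framed meridian of the second. The third splits off this meridian, which we blow down. The result is $L$ with $K$ reversed and moved to the chosen place. The induced diffeomorphism is supported in a solid torus, so it is isotopic to the identity. This proves invariance under reversals and, when done twice, independence of the order.
\end{proof}

\section{Proof of the theorems}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The condition is necessary because plumbing preserves the homology class of the plane field. For the converse, first stabilize both open books to the genus $\max\{g,g',1\}$, which we rename $g$. We must show that they are now strictly equivalent. By Lemma \ref{l:pure}, we may assume that they are $\OB_L$ and $\OB_{L'}$, for pure braids $L,L'$ and given identifications of $M_L$ and $M_{L'}$ with $M$. By Lemma \ref{l:field}, the natural decorations $c,c'$ define the same $\spinc$ structure on $M$. Propositions \ref{p:kirby} and \ref{p:phi} then give an integer $k$ such that, in $M$,
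\begin{equation}\label{e:final}
\OB_L\in\Phi(L,c)\qquad\text{and}\qquad\OB_{L'}\in\Phi\bigl((L,c)\sqcup\Lambda_k\bigr).
\end{equation}
Since $\Lambda_j\sqcup\Lambda_{-1}$ is related by moves to $\Lambda_{j-1}$, and $\Lambda_0$ to the empty link, it suffices to prove that $\Phi(J\sqcup\Lambda_{-1})=\Phi(J)$ for every decorated link $J$.

As $g\ge1$, we may replace $\Lambda_{-1}$ by the pure braid $B$ of Example \ref{x:chain}. Represent $J$ by a signed braid in a small ball around a point of the binding, away from the thirteen plumbings. A resolution of $J$ is then the connected sum, along the binding, of a planar open book in $M_J$ with $\OB_g$. The corresponding resolution of $J\sqcup B$ is the connected sum of the same planar open book with $\OB_B$. The second is obtained from the first by the thirteen plumbings, which take place in the $\Sph^3$ summand and preserve the genus.
\end{proof}

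\begin{proof}[Proof of Theorem \ref{t:planar}]
For planar open books with homologous plane fields, set
$$\kappa(\OB,\OB')=d(\xi,\xi')-\nu(\OB')+\nu(\OB)\in\Z/|\xi|\Z.$$
Clearly $\kappa(\OB,\OB')+\kappa(\OB',\OB'')=\kappa(\OB,\OB'')$. Suppose that the planar open book $\OB'$ is a plumbing of $\OB$ with a fibered link $K\subset\Sph^3$. The first homology group of the new page is the direct sum of those of the two pages, and the monodromy is the product of the two monodromies. So the form \eqref{e:variation} is an orthogonal sum and $\nu$ is additive. Hence
\begin{equation}\label{e:kappa}
\kappa(\OB,\OB')=\lambda(K)-\nu(K).
\end{equation}
The right-hand side vanishes for both Hopf links. Thus $\kappa$ depends only on strict equivalence classes, and the condition of the theorem is necessary.

Conversely, take $g=0$ and write $\OB=\OB_L$ and $\OB'=\OB_{L'}$. As before, \eqref{e:final} holds for some $k$. Let $L_k$ be the pure braid made of $|k|$ copies, side by side, of the braid of Example \ref{x:P} or of its inverse, so that it has index $k$. We may replace $\Lambda_k$ by $L_k$. Then $\OB'$ is strictly equivalent to $\OB_{L\sqcup L_k}$, which is the connected sum of $\OB$ and $\OB_{L_k}$ along the binding. By \eqref{e:kappa} and \eqref{e:lambda},
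$$\kappa(\OB,\OB')=2k.$$
If this vanishes modulo $|\xi|$, Lemma \ref{l:field} provides $v\in\ker Q$ with $c(v)=-2k$. By the last assertion of Proposition \ref{p:kirby}, we may then take $k=0$ in \eqref{e:final}. So $\OB$ and $\OB'$ are strictly equivalent.
\end{proof}

\begin{remark}
The proof shows that the planar open books whose plane fields are homologous to that of $\OB$ fall into exactly $|\xi|/2$ strict equivalence classes if $|\xi|\ne0$, and into infinitely many if $|\xi|=0$. Note also that we have used Hopf bands of both signs freely. Unlike the argument of \cite{GG}, ours does not bound the number of negative ones.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:harer}]
For $g\ge1$, apply Theorem \ref{t:main} to the given link and the unknot. For $g=0$, Lemma \ref{l:diamond} and Theorem \ref{t:planar} show that two planar fibered links are related by plumbings and deplumbings through planar surfaces if and only if they have the same value of $\lambda-\nu$. This value is even by \eqref{e:lambda}, and it equals $2k$ for $\OB_{L_k}$.
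\end{proof}

\begin{proof}[Proof of Corollary \ref{c:grothendieck}]
Let $K$ be a planar fibered link with $\lambda-\nu=2k$. If $k\ge0$, it is strictly equivalent to a connected sum of $k$ copies of $P$. If $k<0$, its connected sum with $|k|$ copies of $P$ is strictly equivalent to the unknot. So $H^+$, $H^-$ and $P$ generate the group. Let $\mu$ be the first Betti number of the page. The triple $(\mu,\lambda,\nu)$ is additive under plumbing, and its values on these generators are $(1,0,0)$, $(1,1,1)$ and $(2,2,0)$, which are linearly independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S Baader, F Misev, \emph{On the stabilization height of fiber surfaces in $S^3$}, J. Knot Theory Ramifications 27 (2018).

\bibitem{Ba} J\,A Baldwin, \emph{Capping off open books and the Ozsv\'ath--Szab\'o contact invariant}, J. Symplectic Geom. 11 (2013) 525--561.

\bibitem{Bi} J\,S Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton Univ. Press (1974).

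\bibitem{BH} B Bode, C-S Hsueh, \emph{Mutual arc presentations and braided open books}, arXiv:2511.21837.

\bibitem{BHH} J Breen, K Honda, Y Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem{Ce} J Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer (1968).

\bibitem{DM} F Deloup, G Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005) 509--555.

\bibitem{El1} Y Eliashberg, \emph{Classification of overtwisted contact structures on $3$--manifolds}, Invent. Math. 98 (1989) 623--637.

\bibitem{El2} Y Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004) 277--293.

\bibitem{Et} J\,B Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5, Amer. Math. Soc. (2006) 103--141.

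\bibitem{EO} J\,B Etnyre, B Ozbagci, \emph{Invariants of contact structures from open books}, Trans. Amer. Math. Soc. 360 (2008) 3133--3151.

\bibitem{FM} B Farb, D Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press (2012).

\bibitem{FR} R Fenn, C Rourke, \emph{On Kirby's calculus of links}, Topology 18 (1979) 1--15.

\bibitem{Gi} E Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{GG} E Giroux, N Goodman, \emph{On the stable equivalence of open books in three-manifolds}, Geom. Topol. 10 (2006) 97--114.

\bibitem{Go} R\,E Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998) 619--693.

\bibitem{GS} R\,E Gompf, A\,I Stipsicz, \emph{$4$--manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc. (1999).

\bibitem{Ha} J Harer, \emph{How to construct all fibered knots and links}, Topology 21 (1982) 263--280.

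\bibitem{Kin} T Kindred, \emph{How natural of a geometric operation is Murasugi sum?}, arXiv:2609.13093.

\bibitem{Ki} R Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. 45 (1978) 35--56.

\bibitem{LV} J Licata, V V\'ertesi, \emph{The Giroux correspondence in dimension $3$}, arXiv:2408.01079.

\bibitem{MM} J\,M Montesinos-Amilibia, H\,R Morton, \emph{Fibred links from closed braids}, Proc. London Math. Soc. 62 (1991) 167--201.

\bibitem{My} R Myers, \emph{Excellent $1$--manifolds in compact $3$--manifolds}, Topology Appl. 49 (1993) 115--127.

\bibitem{NR} W Neumann, L Rudolph, \emph{Unfoldings in knot theory}, Math. Ann. 278 (1987) 409--439.

\bibitem{PZ} R Piergallini, D Zuddas, \emph{Special moves for open book decompositions of $3$--manifolds}, arXiv:1801.01858.

\bibitem{Rog} C Rogers, \emph{The genus zero, $3$--component fibered links in $S^3$}, arXiv:2006.01341.

\bibitem{Ro} D Rolfsen, \emph{Knots and links}, Publish or Perish (1976).

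\bibitem{Sk} R\,K Skora, \emph{Closed braids in $3$--manifolds}, Math. Z. 211 (1992) 173--187.

\bibitem{St} J\,R Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc. (1978) 55--60.

\bibitem{Su} P\,A Sundheim, \emph{The Alexander and Markov theorems via diagrams for links in $3$--manifolds}, Trans. Amer. Math. Soc. 337 (1993) 591--607.

\bibitem{Wa} F Waldhausen, \emph{On irreducible $3$--manifolds which are sufficiently large}, Ann. of Math. 87 (1968) 56--88.

\bibitem{Wall} C\,T\,C Wall, \emph{Diffeomorphisms of $4$--manifolds}, J. London Math. Soc. 39 (1964) 131--140.

\bibitem{Ya} R Yamamoto, \emph{Stallings twists which can be realized by plumbing and deplumbing Hopf bands}, J. Knot Theory Ramifications 12 (2003) 867--876.

\end{thebibliography}

\end{document}
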